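\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\erk}{\mathrm{erk}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normf}[1]{\lVert#1\rVert_{\mathrm F}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\avg}{\frac1m\sum}

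\title{Robust Scatter Matrix Estimation by Reduction to the Gaussian Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Novikov on robust
estimation for elliptical distributions. From $\tilde O(d^2/\e^2)$ samples in
$\R^d$, an $\e$-fraction of which are adversarial, one can compute in
polynomial time an estimate of the scatter matrix $\Sigma$ with
\[
\normf{\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}-\Id}\le O(\e\log(1/\e))\,.
\]
The proof is a reduction to Gaussian covariance estimation. We keep the
direction of each sample and draw a new length for it, using a rough estimate
of $\Sigma$. The resulting points are Gaussian except for a small fraction,
which we treat as additional outliers. A Gaussian estimator then improves the
rough estimate, and we repeat.

The argument needs neither sum-of-squares nor any moment computation for the
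spatial sign. It also extends the Frobenius bound from
$\e\gtrsim\log(d)/\sqrt d$ to $\e\ge 1/d$, and one further step removes the
assumption on the effective rank of $\Sigma$.
\end{abstract}

\section{Introduction}

The covariance of a high-dimensional Gaussian can be estimated in polynomial
time, with error $O(\e\log(1/\e))$ in relative Frobenius norm, when an
$\e$-fraction of the data is corrupted \cite{DKK16,DKK17}. The algorithm
compares empirical fourth moments with their exact Gaussian values, so its
analysis does not carry over directly to other distributions.

Novikov \cite{Nov25} obtained the same error for the scatter matrix of an
elliptical distribution, a class that contains distributions without a mean,
such as the multivariate Cauchy. His proof works with the \emph{spatial sign},
the projection of a sample onto a sphere. It expands the second and fourth
moments of the spatial sign in series, and then runs three different
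estimators: a sum-of-squares estimator \cite{KS17,DHPT24}, a new filter over
degree-$4$ pseudo-expectations, and a filter in Frobenius norm.

We show that the Gaussian estimator can be used without modification, if one
changes the data instead. The reduction consists of two lemmas and an
induction (Appendices \ref{sec:first}--\ref{sec:main}). We also include a
complete proof of the Gaussian result, so the only facts that we quote are the
textbook inequalities listed in Appendix~\ref{sec:facts}.

\subsection{Problem Set-Up}

\begin{definition}
A sequence $z_1,\dots,z_n$ is an \emph{$\e$-corruption} of $x_1,\dots,x_n$ if
$z_i=x_i$ for at least $(1-\e)n$ indices $i$.
\end{definition}

We work in the strong contamination model. The adversary sees the clean sample,
knows the distribution and the algorithm, and has unlimited computing power.
The algorithm draws its own random numbers after it receives the input.

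\begin{definition}
A distribution $\cD$ on $\R^d$ is \emph{elliptical} if it is the law of
$\mu+\xi AU$, where $\mu\in\R^d$ and $A\in\R^{d\times d}$ are fixed, $U$ is
uniform on the unit sphere, and $\xi>0$ is independent of $U$. Every positive
multiple of $AA^\top$ is called a \emph{scatter matrix} of $\cD$.
\end{definition}

\begin{definition}
The \emph{effective rank} of a positive definite matrix $M$ is
$\erk(M)=\Tr(M)/\norm M$.
\end{definition}

\paragraph{Error Metrics.}
The relative Frobenius error of $\hat\Sigma$ is
$\normf{\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}-\Id}$. The relative spectral
error is the spectral norm of the same matrix, and hence is never larger.

\paragraph{Notation.}
We write $\norm\cdot$ for the Euclidean and spectral norms, and
$\ip{V,W}=\Tr(VW)$ for symmetric matrices. A \emph{unit} matrix is a symmetric
matrix of Frobenius norm $1$. The law of $\norm g$ for $g\sim\cN(0,\Id_d)$ is
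$\chi_d$. All constants are absolute. Running time is counted in real
arithmetic, with eigendecompositions and Gaussian sampling as polynomial-time
primitives.

\subsection{Results}

\begin{theorem}\label{thm:main}
There are a constant $C$ and a randomized $\poly(n)$-time algorithm with the
following property. Suppose that
\[
1/d\le\e\le 1/C\qquad\text{and}\qquad n\ge C\,d^2\log(d)/\e^2\,.
\]
Let $\cD$ be an elliptical distribution on $\R^d$ with positive definite
scatter matrix $\Sigma$, scaled so that $\det\Sigma=1$, and assume that
$\erk(\Sigma)\ge C$. Given $\e$ and an $\e$-corruption of $n$ independent
samples from $\cD$, the algorithm outputs $\hat\Sigma$ such that, with
probability at least $1-d^{-9}$,
\[
\normf{\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}-\Id}\le O(\e\log(1/\e))\,.
\]
\end{theorem}

The main theorem of \cite{Nov25} assumes $0<C\log(d)/d\le\e\le1/C$,
$n\ge Cd^2\log^5(d)/\e^2$ and $\erk(\Sigma)\ge C\log d$. It gives this bound in
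spectral norm, and in Frobenius norm when $\e\ge C\log(d)/\sqrt d$. These
assumptions imply ours, so Theorem~\ref{thm:main} contains both of its
conclusions.

The effective rank matters only for the first estimate, and a short extra
argument disposes of it. This argument is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:norank}
With a larger constant $C$, Theorem~\ref{thm:main} holds without any assumption
on $\erk(\Sigma)$.
\end{theorem}

\section{Techniques}

\paragraph{Spatial Sign.}
Taking differences of pairs removes the location. A clean point then has the
form $z=\rho Ag$, where $g\sim\cN(0,\Id)$ and $\rho>0$ is a scalar about which
we know nothing. Like \cite{Tyl87,Nov25}, we use only the direction of $z$. We
measure the quality of a guess $S$ for the scatter matrix as follows.

\begin{definition}[Distortion]\label{def:distortion}
For invertible $A$ and positive definite $S$, put $M=A^\top S^{-1}A$ and
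$c=\Tr(M)/d$. The \emph{distortion} of $S$ is
\[
\Delta_A(S)=\frac1{\sqrt d}\,\normf{M/c-\Id}\,.
\]
\end{definition}

The distortion does not depend on the scale of $A$ or of $S$. Because of the
factor $1/\sqrt d$, it is a far weaker measure than the one in
Theorem~\ref{thm:main}.

\paragraph{Resampling the Radii.}
Draw $r\sim\chi_d$ and replace $z$ by
\[
y=\frac{r\,z}{\sqrt{z^\top S^{-1}z}}\,.
\]
If $S$ is proportional to $AA^\top$, then $y$ is exactly Gaussian, with
covariance $AA^\top/c$. For other $S$, the direction of $y$ is still correct,
and its length is typically off by a factor $1\pm O(\Delta_A(S)/\sqrt d)$. But
$r$ itself has relative fluctuations of order $1/\sqrt d$. So the error in
length changes the law of $y$ by only $O(\Delta_A(S))$ in total variation, and
we can charge it to the adversary.

\paragraph{First Estimation.}
To start, we need distortion below a small constant. We normalize the points
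and repeatedly delete any point whose squared Mahalanobis norm, with respect to
the current second moment matrix, exceeds $3d$. The remaining outliers may ruin
some directions, but they account for only $O(\e d)$ of the trace. This
suffices, because distortion is an average over directions.

\paragraph{Final Estimation.}
Suppose that the distortion is at most $\eta/4$, where $\eta\gtrsim\e$. After
resampling we hold an $\eta$-corrupted Gaussian sample, so the Gaussian
estimator has Frobenius error $O(\eta\log(1/\eta))$. Its output therefore has
distortion $O(\eta\log(1/\eta)/\sqrt d)\le\eta/8$. We halve $\eta$ and repeat
until $\eta=\Theta(\e)$. All rounds use the same data, since the estimates in
the proof hold for every $S$ simultaneously.

\section{Related Work and Future Directions}

\subsection{Related Work}

The closest work is \cite{Nov25}, to which we owe the theorem and the plan of
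improving a normalization of the data in stages. Removing the location by
differences is classical \cite{Dum98}. Earlier, Chen, Gao and Ren \cite{CGR18}
gave a computationally inefficient scatter estimator with optimal spectral
error in Huber's model.

The weights $1/\sqrt{z^\top S^{-1}z}$ are those of Tyler's iteration
\cite{Tyl87}; see \cite{FM20,LR25} for its analysis on uncorrupted data. Our
algorithm can be read as Tyler's iteration with random radii and a robust
covariance in place of the empirical one. Deleting points of large Mahalanobis
norm is the outlier removal procedure of Dunagan and Vempala \cite{DV04}, and
it is a subroutine in \cite{DKK16,DHK25}.

The Gaussian estimator is due to Diakonikolas, Kamath, Kane, Li, Moitra and
Stewart \cite{DKK16,DKK17}, and we claim no novelty for
Appendix~\ref{sec:gauss}. It follows the stability framework of \cite{DK23},
with a weighted filter in the style of \cite{DHL19} and a truncation argument
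in the style of \cite{DKP20}. Our contribution is the reduction, and the
observation that outlier removal is accurate enough to start it. We are not
aware of an earlier use of this reduction.

\subsection{Future Directions}

The reduction treats the Gaussian estimator as a subroutine. It would be
interesting to combine it with faster Gaussian estimators and obtain comparable
running times. It says nothing about the location parameter, whose estimation
is posed as a problem in \cite{Nov25}.

\appendix

\section{Gaussian Stability}\label{sec:stability}

The assumption $1/d\le\e\le1/C$ forces $d\ge C$, so throughout we take $d$
larger than any given constant. This section states the two Gaussian facts that
the reduction uses. Both are proved in Appendix~\ref{sec:gauss}.

Let $K$ be a large constant, and set $\delta=\delta(\eta)=K\eta\log(1/\eta)$
and $\kappa=\delta^2/\eta$. We only consider $\eta\le\eta_0$, where the constant
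$\eta_0$ is small enough that $\eta\le\delta\le\kappa\le0.01$.

\begin{definition}[Stability]
Let $g_1,\dots,g_m\in\R^d$ and $G_i=g_ig_i^\top-\Id$. The sequence $(g_i)$ is
\emph{$\eta$-stable} if $d/2\le\norm{g_i}^2\le2d$ for all $i$, and if for every
$w\in[0,1]^m$ with $\avg_i w_i\ge1-2\eta$ and every unit $V$,
\begin{equation}\label{eq:stable}
\Bigl\lVert\avg_i w_iG_i\Bigr\rVert_{\mathrm F}\le\delta\,,\qquad
\Bigl\lvert\avg_i w_i\ip{V,G_i}^2-2\Bigr\rvert\le\kappa\,.
\end{equation}
\end{definition}

In particular, for all such $w$ and all symmetric $V$,
\begin{gather}
(1-3\delta)\,\Id\preceq\avg_i w_ig_ig_i^\top\preceq(1+\delta)\,\Id\,,
\label{eq:second}\\
\avg_i\ip{V,G_i}^2\le3\normf V^2\,.\label{eq:fourth}
\end{gather}

\begin{lemma}\label{lem:stable}
There is a constant $C_0$ such that, if $1/d\le\eta\le\eta_0$ and
$C_0d^2\log(d)/\eta^2\le m\le d^5$, then $m$ independent standard Gaussian
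vectors are $\eta$-stable with probability at least $1-d^{-10}$.
\end{lemma}

\begin{theorem}[Gaussian estimation, after \cite{DKK16,DKK17}]\label{thm:gauss}
There are a constant $K_1$ and a deterministic polynomial-time algorithm
\textsc{Filter} with the following property. Let $\eta\le\eta_0$, let $(g_i)$
be $\eta$-stable, and let $A$ be invertible. Given $\eta$ and any
$\eta$-corruption of $(Ag_i)$, it returns a positive definite $S$ with
\[
\normf{A^\top S^{-1}A-\Id}\le K_1\eta\log(1/\eta)\le1/2\,.
\]
\end{theorem}

\section{First Estimation}\label{sec:first}

\paragraph{Preprocessing.}
Set $m=\lceil C_0d^2\log(d)/\e^2\rceil$. For large $C$ we have $2m\le n$ and
$m\le d^5$. Choose $2m$ distinct input points in uniformly random order, split
them into consecutive pairs, and take the difference of each pair. Replace any
zero difference by a fixed nonzero vector. From now on, $z_1,\dots,z_m$ denote
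the resulting vectors.

The difference of two clean samples is $A(\xi U-\xi'U')$. The vector
$\xi U-\xi'U'$ is rotation invariant and almost surely nonzero, so its
direction is uniform. Multiplying this direction by an independent $\chi_d$
variable, for the analysis only, gives a standard Gaussian vector. Hence the
clean differences can be written as
\[
\rho_iAg_i\,,\qquad\rho_i>0\,,\qquad
g_1,\dots,g_m\ \text{independent }\cN(0,\Id)\,.
\]
The $\rho_i$ may depend on the $g_i$. By Fact~\ref{fact:hoeffding}, at most
$4\e m$ of the chosen points are corrupted, except with probability
$e^{-4m\e^2}\le d^{-10}$. In that case $(z_i)$ is a $4\e$-corruption of
$(\rho_iAg_i)$.

\begin{algorithm}[\textsc{Prune}, with threshold $\Lambda$]
Let $v_i=z_i/\norm{z_i}$, and write $S_T=\avg_{i\in T}v_iv_i^\top$ for a set
$T$ of indices. Start with $T=\{1,\dots,m\}$. While some $i\in T$ has
$v_i^\top S_T^{-1}v_i>\Lambda d$, delete it from $T$. Return $S_T$.
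\end{algorithm}

\begin{lemma}\label{lem:prune}
Let $\gamma\le\eta_0$, let $(g_i)$ be $\gamma$-stable, and let $A$ be
invertible with $\erk(AA^\top)\ge3/\gamma^3$. If $(z_i)$ is a
$\gamma$-corruption of $(\rho_iAg_i)$, then \textsc{Prune} with $\Lambda=3$
returns $S$ with $\Delta_A(S)\le4\sqrt{\delta(\gamma)}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\gamma)$, scale $A$ so that $\Tr(AA^\top)=1$, and let
$q_i=\norm{Ag_i}^2$. Then $q_i-1=\ip{A^\top A,G_i}$ and
$\normf{A^\top A}^2\le\norm{AA^\top}\le\gamma^3/3$. So \eqref{eq:fourth} gives
$\avg_i(q_i-1)^2\le\gamma^3$. By Markov's inequality, the set $H$ of
uncorrupted indices with $|q_i-1|\le\gamma$ has size at least $(1-2\gamma)m$.
For $i\in H$ we have $v_i=Ag_i/\sqrt{q_i}$, and so \eqref{eq:second} gives
\[
(1-4\delta)AA^\top\preceq S_H\preceq(1+4\delta)AA^\top .
\]
As long as $T\supseteq H$, we have $S_T\succeq S_H$, and every $i\in H$
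satisfies
\[
v_i^\top S_T^{-1}v_i\le\frac{\norm{g_i}^2}{(1-4\delta)\,q_i}\le3d\,.
\]
Thus no element of $H$ is ever deleted.

Let $S=S_T$ be the output and $M=A^\top S^{-1}A$. From $S\succeq S_H$ we get
$\norm M\le1/(1-4\delta)$. The stopping rule gives
\[
d=\avg_{i\in T}v_i^\top S^{-1}v_i\le\Tr(S^{-1}S_H)+2\gamma\cdot3d
\le(1+4\delta)\Tr M+6\delta d\,.
\]
Since $\normf M^2\le\norm M\Tr M$ and $\delta\le0.01$,
\[
\Delta_A(S)^2=\frac{d\,\normf M^2}{(\Tr M)^2}-1
\le\frac{1+4\delta}{(1-4\delta)(1-6\delta)}-1\le16\delta\,.\qedhere
\]
\end{proof}

\section{Resampling the Radii}\label{sec:resample}

\begin{lemma}\label{lem:resample}
Fix a sequence $(g_i)$ that is $\gamma$-stable for some $\gamma\le\eta_0$, an
$(\eta/4)$-corruption $(z_i)$ of $(\rho_iAg_i)$, and a positive definite $S$
with $\Delta_A(S)\le\eta/4$. Let $c$ be as in Definition~\ref{def:distortion}.
Let $r_1,\dots,r_m\sim\chi_d$ be independent, and put
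$y_i=r_iz_i/\sqrt{z_i^\top S^{-1}z_i}$.

Then $(r_i)$ can be coupled with independent $r_1',\dots,r_m'\sim\chi_d$ so
that, with probability at least $1-e^{-m\eta^2/8}$, the sequence $(y_i)$ is an
$\eta$-corruption of $(c^{-1/2}Ag_i')$, where $g_i'=r_i'\,g_i/\norm{g_i}$.
\end{lemma}

\begin{proof}
First, for $r\sim\chi_d$ and every $t>0$,
\begin{equation}\label{eq:tv}
\TV(r/\sqrt t,\,r)\le\tfrac12\sqrt d\,|t-1|\,.
\end{equation}
For $t<1/2$ this is trivial, because $d\ge16$. For $t\ge1/2$, the left side
equals $\TV(r,\sqrt t\,r)$, which is at most $\TV(\cN(0,\Id),\cN(0,t\Id))$. The
Kullback--Leibler divergence of $\cN(0,t\Id)$ from $\cN(0,\Id)$ is
$\frac d2(t-1-\log t)\le\frac d2(t-1)^2$, so Pinsker's inequality gives
\eqref{eq:tv}.

Let $M=A^\top S^{-1}A$ and $t_i=g_i^\top Mg_i/(c\norm{g_i}^2)$. For each
uncorrupted $i$, the factor $\rho_i$ cancels and
\[
y_i=c^{-1/2}A\cdot\frac{r_i}{\sqrt{t_i}}\cdot\frac{g_i}{\norm{g_i}}\,.
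\]
The matrix $V=M/c-\Id$ has trace zero, so $t_i-1=\ip{V,G_i}/\norm{g_i}^2$. Also
$\normf V\le\sqrt d\,\eta/4$. By $\norm{g_i}^2\ge d/2$, Cauchy--Schwarz and
\eqref{eq:fourth},
\[
\avg_i\tfrac12\sqrt d\,|t_i-1|\le\frac1{\sqrt d}\cdot\sqrt3\,\normf V
\le\frac\eta2\,.
\]
Independently for each $i$, couple $r_i/\sqrt{t_i}$ optimally with
$r_i'\sim\chi_d$. By \eqref{eq:tv}, the expected number of $i$ with
$r_i/\sqrt{t_i}\ne r_i'$ is at most $\eta m/2$. By Fact~\ref{fact:hoeffding},
this number exceeds $3\eta m/4$ with probability at most $e^{-m\eta^2/8}$.
Apart from these indices and the at most $\eta m/4$ corrupted ones,
$y_i=c^{-1/2}Ag_i'$.
\end{proof}

\section{Estimation in Frobenius Norm}\label{sec:main}

\begin{algorithm}\label{alg:main}
Preprocess the input, and let $S_0$ be the output of \textsc{Prune} with
$\Lambda=3$. Put $\eta_k=2^{-k}\eta_0$. For $k=0,1,\dots$, as long as
$\eta_k\ge16\e$, do the following.
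\begin{enumerate}
\item Draw fresh $r_1,\dots,r_m\sim\chi_d$ and set
$y_i=r_iz_i/\sqrt{z_i^\top S_k^{-1}z_i}$.
\item Let $S_{k+1}$ be the output of \textsc{Filter} on $(y_i)$ with parameter
$\eta_k$.
\end{enumerate}
Return the last matrix, rescaled to have determinant $1$. If some step is
undefined, return $\Id$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $\log_2d$ rounds, so the running time is polynomial. Fix a
constant $\gamma\le\eta_0$ with $4\sqrt{\delta(\gamma)}\le\eta_0/4$. Take $C$
so large that $C\ge3/\gamma^3$ and $16\e\le\gamma$. Except with probability
$2d^{-10}$, the sequence $(z_i)$ is a $4\e$-corruption of $(\rho_iAg_i)$ and,
by Lemma~\ref{lem:stable}, $(g_i)$ is $\gamma$-stable. Lemma~\ref{lem:prune}
then gives the case $k=0$ of the invariant
\begin{equation}\label{eq:invariant}
\Delta_A(S_k)\le\eta_k/4\,.
\end{equation}

Consider round $k$, and condition on everything that happened before it. If
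nothing has failed so far, Lemma~\ref{lem:resample} applies with $\eta=\eta_k$,
because $4\e\le\eta_k/4$. It provides variables $r_i'$. If something has
failed, just set $r_i'=r_i$. In both cases the $r_i'$ are conditionally
independent with law $\chi_d$. Hence $(r_i')$ is independent of $(g_i)$, and the
vectors $g_i'=r_i'g_i/\norm{g_i}$ are, unconditionally, independent standard
Gaussians.

By Lemmas \ref{lem:stable} and \ref{lem:resample}, outside a further event of
probability $2d^{-10}$, the sequence $(g_i')$ is $\eta_k$-stable and $(y_i)$ is
an $\eta_k$-corruption of $(c^{-1/2}Ag_i')$. Theorem~\ref{thm:gauss} is a
deterministic statement, so it applies even though $c$ depends on the data. For
$N=c^{-1}A^\top S_{k+1}^{-1}A$ it gives
\begin{equation}\label{eq:round}
\normf{N-\Id}\le\beta_k:=K_1\eta_k\log(1/\eta_k)\le1/2\,.
\end{equation}
Let $c'=\Tr(N)/d\ge1/2$. The multiple of $\Id$ closest to $N$ is $c'\Id$, so
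\[
\Delta_A(S_{k+1})=\frac{\normf{N-c'\Id}}{c'\sqrt d}\le\frac{2\beta_k}{\sqrt d}
\le\frac{2K_1\log d}{\sqrt d}\,\eta_k\le\frac{\eta_k}8\,.
\]
This is \eqref{eq:invariant} for $k+1$. The total failure probability is
$O(d^{-10}\log d)\le d^{-9}$.

In the last round $16\e\le\eta_k<32\e$, so \eqref{eq:round} holds with
$\beta_k=O(\e\log(1/\e))$. It remains to fix the scale. Let $\ell\in\R^d$ list
the logarithms of the eigenvalues of $N$. Then $\norm\ell\le2\beta_k\le1$. The
matrix $\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}$ has determinant $1$ and is
similar to a multiple of $N^{-1}$. So the logarithms of its eigenvalues are the
entries of $-\ell$ with their mean subtracted, and this vector also has norm at
most $2\beta_k$. Since $|e^x-1|\le2|x|$ for $|x|\le1$, we conclude that
$\normf{\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}-\Id}\le4\beta_k$.
\end{proof}

\section{The Gaussian Case}\label{sec:gauss}

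\subsection{Stability of Gaussian Samples}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By Fact~\ref{fact:hw} with $V=\Id$, all $\norm{g_i}^2$ lie in $[d/2,2d]$ except
with probability $2me^{-\Omega(d)}$.

We have $\E G_i=0$ and $\E\ip{V,G_i}^2=2\normf V^2$ for symmetric $V$. Hence
$X_i=(1,G_i/\sqrt2)$, viewed as a vector in a Euclidean space of dimension
$1+d(d+1)/2\le d^2$, satisfies $\E X_iX_i^\top=\Id$. Let
$Z_i=X_iX_i^\top\mathbf 1\{\norm{g_i}^2\le2d\}$. Then $\norm{Z_i}\le3d^2$, and
Cauchy--Schwarz gives $\norm{\E Z_i-\Id}\le O(d^2)e^{-\Omega(d)}\le\eta/2$. By
Fact~\ref{fact:bernstein} with $s=\eta/2$, for large $C_0$ we get
$\norm{\avg_iX_iX_i^\top-\Id}\le\eta$ except with probability $d^{-11}$.
Reading off the blocks of this matrix, for all unit $V$,
\begin{equation}\label{eq:full}
\Bigl\lvert\avg_i\ip{V,G_i}\Bigr\rvert\le\sqrt2\,\eta\,,\qquad
\avg_i\ip{V,G_i}^2\le2+2\eta\,.
\end{equation}

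Let $L=K_0\log(1/\eta)\ge1$ and $\phi(x)=\min\{x^2,L^2\}$. By
Fact~\ref{fact:hw}, if the constant $K_0$ is large, then
$\E\phi(\ip{V,G_i})\ge2-\eta$ for each unit $V$. Take an $\eta$-net of the unit
matrices, of size at most $(3/\eta)^{d^2}\le(3d)^{d^2}$. By
Fact~\ref{fact:hoeffding}, we have
$\avg_i\phi(\ip{V,G_i})\ge2-\eta-\eta L^2$ for all $V$ in the net, except with
probability $(3d)^{d^2}e^{-2m\eta^2}\le d^{-11}$. Since $\phi$ is
$2L$-Lipschitz, \eqref{eq:full} shows that moving $V$ by $\eta$ changes this
average by at most $4L\eta$. So it is at least $2-6\eta L^2$ for every unit
$V$.

Now let $w\in[0,1]^m$ satisfy $\avg_i(1-w_i)\le2\eta$. Then
\[
\avg_iw_i\ip{V,G_i}^2\ge\avg_i\phi(\ip{V,G_i})-2\eta L^2\ge2-8\eta L^2 .
\]
Together with \eqref{eq:full}, this gives the second condition in
\eqref{eq:stable} for $\delta=6\eta L$. It also gives
$\avg_i(1-w_i)\ip{V,G_i}^2\le10\eta L^2$. By Cauchy--Schwarz and
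\eqref{eq:full},
\[
\Bigl\lvert\avg_iw_i\ip{V,G_i}\Bigr\rvert
\le\sqrt2\,\eta+\sqrt{2\eta\cdot10\eta L^2}\le6\eta L\,,
\]
which is the first condition. So we may take $K=6K_0$.
\end{proof}

\subsection{Filtering Algorithm}

\begin{algorithm}[\textsc{Filter}]
The input is $\eta$ and $y_1,\dots,y_m$, and $K'$ is a large constant. Start
with all $w_i=1$ and repeat the following.
\begin{enumerate}
\item Let $S=\sum_iw_iy_iy_i^\top/\sum_iw_i$ and
$Y_i=S^{-1/2}y_iy_i^\top S^{-1/2}-\Id$.
\item By an eigenvector computation, find a unit $V$ that maximizes
$\avg_iw_i\ip{V,Y_i}^2$. Call the maximum $2+\lambda$. If
$\lambda\le K'\kappa$, return $S$.
\item Let $\tau_i=\ip{V,Y_i}^2$. Let $J$ consist of the $\lfloor\eta m\rfloor$
indices with the largest $w_i\tau_i$, and let
$\tau_{\max}=\max\{\tau_i:i\in J,\ w_i>0\}$. For $i\in J$, replace $w_i$ by
$w_i(1-\tau_i/\tau_{\max})$.
\end{enumerate}
\end{algorithm}

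\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Each update sets a new weight to zero, so there are at most $m$ updates. Let
$H$ be the set of uncorrupted indices and $B$ its complement. We maintain the
invariant
\[
\sum_{i\in H}(1-w_i)\le\sum_{i\in B}(1-w_i)\,.
\]
It implies $\avg_{i\in H}w_i\ge1-2\eta$, so stability applies to the
restriction of $w$ to $H$.

By \eqref{eq:second}, $S\succeq(1-3\delta)AA^\top$. Put $R=S^{-1/2}A$,
$E=RR^\top-\Id$ and $\beta=\normf E$. Then $0\prec RR^\top\preceq2\,\Id$, and
$\beta=\normf{A^\top S^{-1}A-\Id}$ is the error we want to bound. For $i\in H$
and any unit $U$,
\begin{equation}\label{eq:split}
\ip{U,Y_i}=\ip{R^\top UR,G_i}+\ip{U,E}\,.
\end{equation}
In an eigenbasis of $RR^\top$, with eigenvalues $p_j$, we have
$\normf{R^\top UR}^2=\sum_{j,l}p_jp_lU_{jl}^2$. This is at most $4$, and it is
within $3\beta$ of $1$. Squaring \eqref{eq:split} and using both parts of
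\eqref{eq:stable}, we get
\begin{equation}\label{eq:good}
\Bigl\lvert\avg_{i\in H}w_i\ip{U,Y_i}^2-2\Bigr\rvert
\le(4\kappa+6\beta)+4\delta\beta+\beta^2
\le\theta:=4\kappa+7\beta+\beta^2 .
\end{equation}
Therefore $\avg_{i\in B}w_i\ip{U,Y_i}^2\le\lambda+\theta$ for every unit $U$.

By the definition of $S$, we have $\sum_iw_iY_i=0$. Take the inner product with
a unit $U$ such that $\ip{U,E}=\beta$. Use \eqref{eq:split} and
\eqref{eq:stable} on $H$, and Cauchy--Schwarz on $B$. This gives
\[
\beta/2\le2\delta+\sqrt{\eta(\lambda+\theta)}\,,\qquad\text{so}\qquad
\beta^2\le64\delta^2+8\eta\lambda+56\eta\beta+8\eta\beta^2 .
\]
The last two terms add up to at most $\beta^2/2+O(\eta^2)$. Since
$\eta^2\le\delta^2=\eta\kappa$, we obtain
\begin{equation}\label{eq:certificate}
\beta^2\le O(\eta)\cdot\max\{\kappa,\lambda\}\,,
\end{equation}
with a constant independent of $K'$. If the algorithm stops, then
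$\lambda\le K'\kappa$ and so $\beta=O(\delta)$. For small $\eta_0$ this is the
claimed bound.

Otherwise $\eta\le\kappa<\lambda/K'$, and \eqref{eq:certificate} gives
$\beta^2=O(\eta\lambda)$ and $\beta=O(\lambda/\sqrt{K'})$. Taking $K'$ large
and $\eta_0$ small, we get $\theta\le\lambda/16$. By the choice of $J$, and by
\eqref{eq:good} with $U=V$,
\[
\avg_{i\in J}w_i\tau_i\ge\avg_{i\in B}w_i\tau_i\ge\lambda-\theta>\lambda/2\,.
\]
On the other hand, apply \eqref{eq:stable} to the all-ones weights and to the
indicator of the complement of $J$, and subtract. This gives
$\avg_{i\in J}\ip{R^\top VR,G_i}^2\le8\kappa$. Hence, by \eqref{eq:split},
\[
\avg_{i\in J\cap H}w_i\tau_i\le16\kappa+2\eta\beta^2\le4\theta\le\lambda/4\,.
\]
The update removes weight $w_i\tau_i/\tau_{\max}$ from each $i\in J$. So it
removes more weight from $B$ than from $H$, and the invariant is preserved.
\end{proof}

\section{Arbitrary Effective Rank}

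\begin{proof}[Proof of Theorem~\ref{thm:norank}]
We show that one extra call to \textsc{Prune}, with a larger threshold, raises
the effective rank to $\Omega(d)$. Let $\gamma$ be as in
Appendix~\ref{sec:main}, and assume as there that preprocessing succeeded and
that $(g_i)$ is $\gamma$-stable.

Scale $A$ so that the eigenvalues $\sigma_j$ of $AA^\top$ sum to $1$, and let
$q_i=\norm{Ag_i}^2$. For $t>0$, Markov's inequality gives
$\Prob(q_i\ge1/t)\le t$ and
\[
\Prob(q_i\le t)\le e^{1/2}\,\E e^{-q_i/(2t)}
=e^{1/2}\prod_j(1+\sigma_j/t)^{-1/2}\le2\sqrt t\,.
\]
Choose constants $a,\Lambda,b>0$ with $a+2\sqrt a\le\gamma/2$, $\Lambda=4/a^2$
and $2\sqrt b=1/(8\Lambda)$. By Fact~\ref{fact:hoeffding}, except with
probability $d^{-10}$, at most $\gamma m$ indices have $q_i\notin[a,1/a]$, and
at most $m/(4\Lambda)$ have $q_i<b$. Take $C$ so large that
$4\e\le1/(4\Lambda)$.

Let $P$ be the output of \textsc{Prune} with threshold $\Lambda$, and let
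$M=A^\top P^{-1}A$. Let $H$ be the set of uncorrupted indices with
$q_i\in[a,1/a]$. By \eqref{eq:second}, $S_H\succeq(a/2)AA^\top$. So as long as
$T\supseteq H$, every $i\in H$ has $v_i^\top S_T^{-1}v_i\le4d/a^2=\Lambda d$.
Thus no element of $H$ is deleted, and $\norm M\le2/a$.

In the identity $d=\avg_{i\in T}v_i^\top P^{-1}v_i$, the indices that are
corrupted or have $q_i<b$ contribute at most $\Lambda d/(2\Lambda)=d/2$. By
\eqref{eq:second}, the others contribute at most $(2/b)\Tr M$. Hence
$\Tr M\ge bd/4$. For $A'=P^{-1/2}A$ we conclude that
\[
\erk(A'A'^\top)=\erk(M)\ge abd/8\ge3/\gamma^3 .
\]
Lemma~\ref{lem:prune} is deterministic, so it applies to $A'$ and the vectors
$P^{-1/2}z_i$. It yields $S'$ with $\Delta_{A'}(S')\le\eta_0/4$. The matrix
$S_0=P^{1/2}S'P^{1/2}$ satisfies $\Delta_A(S_0)=\Delta_{A'}(S')$, so
\eqref{eq:invariant} holds for $k=0$. The rest of Algorithm~\ref{alg:main} and
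its analysis do not involve the effective rank.
\end{proof}

\section{Standard Inequalities}\label{sec:facts}

Besides Pinsker's inequality $\TV\le\sqrt{\mathrm{KL}/2}$, we used the
following three facts.

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
Consider $m$ random variables with values in $[0,1]$ that are either
independent or drawn without replacement from a finite population. For $s>0$,
their average exceeds its mean by $s$ with probability at most $e^{-2ms^2}$.
The same holds for deviations below the mean.
\end{fact}

\begin{fact}[Hanson--Wright \cite{RV13}]\label{fact:hw}
There is a constant $c_0>0$ such that, for $g\sim\cN(0,\Id)$, symmetric $V$ and
$s>0$,
\[
\Prob\bigl(|g^\top Vg-\Tr V|>s\bigr)
\le2\exp\bigl(-c_0\min\{s^2/\normf V^2,\ s/\norm V\}\bigr)\,.
\]
\end{fact}

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:bernstein}
Let $Z_1,\dots,Z_m$ be independent, identically distributed, positive
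semidefinite $D\times D$ matrices with $\norm{Z_i}\le\sigma$ and
$\E Z_i\preceq\Id$. For $0<s\le1$,
\[
\Prob\Bigl(\Bigl\lVert\avg_iZ_i-\E Z_1\Bigr\rVert>s\Bigr)
\le2D\exp\bigl(-ms^2/(3\sigma)\bigr)\,.
\]
\end{fact}

\end{document}
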